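\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{polyrule}{Rule}[section]
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\diamond$\par\medskip}

\newcommand{\RTI}{\textsc{$k$-dense-RTI}}
\newcommand{\rti}{\mathbf{RTI}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\sib}{\mathrm{sib}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\begin{document}

\title{Sublinear kernels for Dense Rooted Triplet Inconsistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textsc{Dense Rooted Triplet Inconsistency}, every three elements of a set $V$ carry a rooted triplet, and the question is whether some rooted binary tree over $V$ violates at most $k$ of these triplets. Paul, Perez and Thomass\'e gave a kernel with $5k$ leaves for this problem. We show that the number of leaves can be made sublinear. Our first kernel has $O(k/\log k)$ leaves and does not increase the parameter. Our second kernel, whose parameter may grow polynomially, has $O(k(\log\log k)^4/\log^3k)$ leaves. Both are deterministic, and both allow a solution of the kernel to be lifted to a solution of the input. Among kernels with this lifting property, the second bound is conditionally optimal up to a factor $\log^{1+o(1)}k$: a lifting kernel with $o(k/\log^4k)$ leaves would give nondeterministic circuits of subexponential size for the unsatisfiability of $3$-CNF formulas.
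\end{abstract}

\section{Introduction}

Parameterized complexity gives a precise meaning to the preprocessing of NP-hard problems. A \emph{kernel} is a polynomial-time algorithm that maps an instance $(I,k)$ to an equivalent instance $(I',k')$ such that $|I'|$ and $k'$ are bounded by a function of $k$. We call it \emph{proper} if $k'\leqslant k$. We call it \emph{lifting} if, given $(I,k)$ and a solution of $I'$ of cost at most $k'$, one can compute in polynomial time a solution of $I$ of cost at most $k$.

Several editing problems on dense instances have kernels with $O(k)$ vertices. In this paper we go below this bound for the following problem from phylogenetics.
\begin{itemize}
\item \textsc{Dense Rooted Triplet Inconsistency} (\RTI{}): The \emph{rooted triplet} $ab|c$ is the rooted binary tree over $\{a,b,c\}$ in which $a$ and $b$ are siblings. The input consists of a set $V$ of leaves, one rooted triplet for each $3$-subset of $V$, and an integer $k$. One has to decide whether some rooted binary tree over $V$ displays all but at most $k$ of these triplets.
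\end{itemize}

\paragraph{Known results.}
The problem is NP-complete~\cite{BGJ10} and can be solved in time $3^{|V|}|V|^{O(1)}$~\cite{Wu04}. Guillemot and Mnich~\cite{GM13} gave an algorithm running in time $2^{O(k^{1/3}\log k)}+O(|V|^4)$ and a kernel with $O(k^2)$ leaves. With their Conflict Packing technique, Paul, Perez and Thomass\'e~\cite{PPT11} obtained a kernel with $5k$ leaves, which is the best bound we are aware of. Linear vertex-kernels also exist for the related problems \textsc{Feedback Arc Set in Tournaments}~\cite{BFG11} and \textsc{Dense Betweenness}~\cite{PPT11,Per12}.

\paragraph{Contributions.}
In Section~\ref{sec:proper} we give a proper lifting kernel with $O(k/\log k)$ leaves (Theorem~\ref{thm:proper}). The argument of~\cite{PPT11} compares the number of violated triplets with the number of leaves. We compare it with the number of \emph{pairs} of leaves. This splits the instance into independent pieces, each of which is either easy to solve or expensive relative to its size.

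In Section~\ref{sec:main} we prove our main result, a lifting kernel with
\[
O\!\left(\frac{k\,(\log\log k)^4}{\log^3k}\right)
\]
leaves (Theorem~\ref{thm:main}). It is not proper: the new parameter is only bounded by $O(k^3)$. We rewrite the pieces as constraint satisfaction problems with few variables over a large domain. We then encode many of these problems together, so that each leaf of the kernel carries $\Omega(\log k)$ bits of the solution on average.

In Section~\ref{sec:lower} we prove that no lifting kernel has $o(k/\log^4k)$ leaves, under a non-uniform nondeterministic version of the Exponential Time Hypothesis (Theorem~\ref{thm:lower}). Under this hypothesis, the best power of $\log k$ that a lifting kernel can save therefore lies between $3$ and $4$. We give evidence that it is $3$, but we do not derive this from a standard hypothesis.

Several ingredients come from earlier work. Safe clusters play the role of the safe partitions of~\cite{BFG11,PPT11}. Looking at an instance from a leaf that lies in few errors is an idea of Wu, You and Lin~\cite{WYL06}, also used in~\cite{Lin26}. Lemma~\ref{lem:pivot} is a pivoting algorithm in the style of~\cite{ACN08,GMPU06}, derandomized as in~\cite{ZW09} with the help of a conflict packing. Dynamic programming over a prescribed family of clusters goes back to Bryant and Steel~\cite{BS01}. Cancelling unwanted constraints between groups of copies is familiar from~\cite{Alon06,CTY07}. Our lower bounds adapt an argument of Drucker~\cite{Dru13}.

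\section{Sublinear vertex-kernel for \RTI{}}
\label{sec:proper}

Trees are rooted and binary, and logarithms are in base $2$. We write $[n]=\{1,\dots,n\}$, and $\ind{\cdot}$ is the indicator of a condition. A \emph{cluster} of a tree $T$ is the set of leaves below one of its vertices. We identify vertices with their clusters, and $\sib(A)$ is the sibling of the cluster $A$. The restriction of $T$ to a set $S$ of leaves is $T_{|S}$. To \emph{join} two trees is to place them under a new root. The tree $T$ \emph{displays} $ab|c$ if one of its clusters contains $a$ and $b$ but not $c$, and \emph{violates} it otherwise. We say that $ab|c$ \emph{chooses} $c$.

A \emph{system} is a pair $R=(V,\mathcal R)$ where $\mathcal R$ contains exactly one triplet for each $3$-subset of $V$. The \emph{cost} of a tree over $V$ is the number of triplets of $\mathcal R$ that it violates, and $\rti(R)$ is the minimum cost. For $S\subseteq V$ we denote by $R[S]$ the induced system, and we set $f(S)=\rti(R[S])$, with $f(\emptyset)=0$. A set is \emph{safe} if it is a cluster of every optimal tree. Changing the subtree over a cluster $S$ only affects the triples inside $S$. In particular, if $S$ is a cluster of an optimal tree $T$, then $T_{|S}$ has cost $f(S)$.

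\begin{definition}[Reduction]
Let $I$ and $I'$ be instances of two minimization problems. We say that $I$ \emph{reduces to} $I'$ with \emph{offset} $\beta\in\mathbb Z$ if $\opt(I)=\opt(I')+\beta$, and every solution of $I'$ of cost $v$ can be turned into a solution of $I$ of cost at most $v+\beta$.
\end{definition}

Unless stated otherwise, $I'$, $\beta$ and the solutions are computed in time polynomial in the sizes of $I$ and $I'$. A solution of a \emph{sum} of instances consists of one solution of each, and the costs are added. Reductions can be composed, and can be applied separately to the terms of a sum. The sum of two systems $R_1,R_2$ over disjoint sets reduces, with offset $0$, to a single system $R_1\oplus R_2$. This system is obtained by adding every triplet $aa'|b$ with $a,a'$ in one set and $b$ in the other.

Our kernels reduce $R$ to a system $R'$ with some offset $\beta$ and return $(R',k-\beta)$, so they are lifting. To \emph{reject} is to return a fixed negative instance with four leaves and parameter $0$. We reject whenever $k-\beta<0$.

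\subsection{Reduction rules}

Let $Z\subseteq V$, $z,z'\in Z$ and $x,y\notin Z$. We say that $z$ and $z'$ \emph{differ on} $\{x,y\}$ if renaming $z$ as $z'$ in the triplet of $\mathcal R$ over $\{z,x,y\}$ does not give a triplet of $\mathcal R$.

\begin{lemma}\label{lem:core}
Let $Z\neq\emptyset$. Suppose that for all distinct $z,z'\in Z$ and all $x\notin Z$ we have $zz'|x\in\mathcal R$, and that there are at most $|Z|/2$ leaves $y$ such that $z$ and $z'$ differ on $\{x,y\}$. Then any tree $T$ can be turned in polynomial time into a tree of no larger cost in which $Z$ is a cluster. Clusters of $T$ disjoint from $Z$ are preserved.
\end{lemma}
\begin{proof}
For $z\in Z$, let $T^z$ be obtained from $T_{|(V\setminus Z)\cup\{z\}}$ by replacing the leaf $z$ with $T_{|Z}$. It agrees with $T$ on the triples inside $Z$ and on those disjoint from $Z$. Let $p$ be the number of triplets $zz'|x$ violated by $T$. Every $T^z$ displays all of them.

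It remains to consider the triples with one leaf in $Z$. For $x,y\notin Z$, let $\varphi_{xy}(z,z')$ be $0$ if renaming $z$ as $z'$ in $T_{|\{z,x,y\}}$ gives a triplet of $\mathcal R$, and $1$ otherwise. On these triples, the average cost of the trees $T^z$ exceeds the cost of $T$ by
\[
\frac1{|Z|}\sum_{\{z,z'\}}\sum_{\{x,y\}}\big(\varphi_{xy}(z,z')+\varphi_{xy}(z',z)-\varphi_{xy}(z,z)-\varphi_{xy}(z',z')\big).
\]
Each term is at most $2$. It vanishes unless $z$ and $z'$ differ on $\{x,y\}$ and $T$ violates $zz'|x$ or $zz'|y$. So at most $p|Z|/2$ terms are non-zero, and the excess is at most $p$. Hence some $T^z$ costs no more than $T$.
\end{proof}

\begin{definition}[Piece]
A \emph{piece} is a system $P=(V,\mathcal R)$ together with a set $Z\subsetneq V$, its \emph{core}, such that:
\begin{itemize}
\item $Z=\emptyset$ or $|Z|\geqslant2|V\setminus Z|$, and
\item $P[Z]$ has a tree of cost $0$, and $zz'|x\in\mathcal R$ for all distinct $z,z'\in Z$ and all $x\notin Z$.
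\end{itemize}
Its \emph{size} is $|V|$ and its \emph{width} is $|V\setminus Z|$.
\end{definition}

The \emph{contraction} of a piece is the following weighted instance $(X,\omega)$. The set $X$ consists of $V\setminus Z$ and, if $Z\neq\emptyset$, one fixed leaf $z\in Z$. For a triplet $t$ over three leaves of $X$, the weight $\omega(t)$ is the number of triplets of $\mathcal R$ that become $t$ when the leaves of $Z$ are renamed as $z$. The cost of a tree over $X$ is the total weight of the triplets that it violates. By Lemma~\ref{lem:core}, a piece and its contraction reduce to each other with offset $0$.

\begin{polyrule}[Safe split]\label{rule:split}
If $V$ is partitioned into two safe sets $A$ and $B$, replace $R$ by the sum of $R[A]$ and $R[B]$. The offset is the number of triples on which $R$ and $R[A]\oplus R[B]$ disagree.
\end{polyrule}

\begin{polyrule}[Safe core]\label{rule:core}
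Let $Z\subsetneq V$ be either empty, or safe with $|Z|\geqslant2|V\setminus Z|$. Edit the triplets having at least two leaves in $Z$ so as to obtain a piece $P$ with core $Z$. Replace $R$ by the sum of $P$ and of the unedited system $R[Z]$. The offset is the number of modified triplets with exactly two leaves in $Z$.
\end{polyrule}

\begin{lemma}
Both rules are reductions with a non-negative offset.
\end{lemma}
\begin{proof}
If $T$ has clusters $A$ and $B$, its cost is the offset plus the costs of $T_{|A}$ and $T_{|B}$. If $T$ has the cluster $Z$, its cost is the offset plus the cost of $T_{|Z}$ in $R[Z]$ plus the cost of $T_{|X}$ in the contraction of $P$. In both cases the two restrictions can be chosen independently, and every optimal tree has this form. The case $Z=\emptyset$ is trivial.
\end{proof}

\subsection{Computing safe clusters and kernel size}

In this subsection $n=|V|\geqslant2$. A \emph{comb} is an ordered partition $(B_0,\dots,B_t)$ of $V$ into non-empty \emph{bags}. We set $S_j=B_0\cup\dots\cup B_j$. A pair or a triple has \emph{level} $j\geqslant1$ if it lies in $S_j$ and meets both $S_{j-1}$ and $B_j$. The comb \emph{resolves} a triple of level $j$ by choosing the leaf that is alone in $S_{j-1}$ or in $B_j$. Triples inside a bag are not resolved.

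Let $\mu_j=|S_{j-1}||B_j|$ be the number of pairs of level $j$. Let $e_j$ be the number of triples of level $j$ on which the comb disagrees with $\mathcal R$. We write $\mu(I)$ and $e(I)$ for the sums over a set $I$ of levels, and $\mu$ and $e$ for the sums over all levels.

\begin{definition}[Free level]
A non-empty interval $I$ of levels is \emph{loaded} if $e(I)\geqslant\mu(I)/6$. A level is \emph{free} if it belongs to no loaded interval.
\end{definition}

\begin{lemma}\label{lem:free}
Consider a comb whose bag $B_0$ is safe. If level $j$ is free, then $S_{j-1}$, $B_j$ and $S_j$ are safe. Moreover, the set $I_0$ of non-free levels satisfies $\mu(I_0)\leqslant12e$.
\end{lemma}
\begin{proof}
Let $T$ be an optimal tree. Call a level $j$ \emph{absent} if one of $S_{j-1},B_j,S_j$ is not a cluster of $T$. We show that every maximal interval $I=\{p+1,\dots,q\}$ of absent levels is loaded.

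By maximality, $S_p$ and $S_q$ are clusters of $T$. Build $T'$ from $T$ by replacing the subtree over $S_q$ as follows: start from $T_{|S_p}$ and join successively $T_{|B_{p+1}},\dots,T_{|B_q}$. Let $d$ be the number of triples on which $T$ and $T'$ disagree. These triples have their level in $I$, and $T'$ resolves them as the comb does. So on all but at most $e(I)$ of them, $T'$ agrees with $\mathcal R$ and $T$ does not. As $T$ is optimal, $d\leqslant2e(I)$.

Let $j\in I$, $a\in S_{j-1}$ and $b\in B_j$. In any tree, the children of the least common ancestor of $a$ and $b$ are
\[
\{a\}\cup\{y: ay|b\text{ is displayed}\}\quad\text{and}\quad\{b\}\cup\{y: by|a\text{ is displayed}\}.
\]
These sets are $S_{j-1}$ and $B_j$ in $T'$. This is not the case in $T$, since $j$ is absent. So the two trees disagree on some triple containing $a$ and $b$. A triple contains three pairs, hence $d\geqslant\mu(I)/3$ and $I$ is loaded.

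Finally, a minimal family of loaded intervals covering $I_0$ covers every level at most twice. This gives $\mu(I_0)\leqslant6\cdot2e$.
\end{proof}

If $Z\neq V$ is a cluster of $T$, let $\mathcal B_T(Z)$ be the comb formed by $Z$ and by the clusters hanging off the path from $Z$ to the root, in this order. It agrees with $T$ on all the triples that it resolves.

\begin{lemma}\label{lem:pivot}
Given $z\in Z\subsetneq V$, one can compute in polynomial time a comb $\mathcal B(Z,z)$ with $B_0=Z$ and the following property. Let $T$ be an optimal tree with cluster $Z$, and let $d_z$ be the number of triplets violated by $T$ whose only leaf in $Z$ is $z$. Then $\mathcal B(Z,z)$ satisfies
\[
e\leqslant f(V)-f(Z)+10nd_z\qquad\text{and}\qquad\mu\geqslant\mu_T-10d_z,
\]
where $\mu_T$ is the value of $\mu$ for $\mathcal B_T(Z)$.
\end{lemma}
\begin{proof}
Label each pair of $V\setminus Z$ by $x<y$ if $zx|y\in\mathcal R$, and by $x\sim y$ if $xy|z\in\mathcal R$. An ordered partition also labels the pairs, with $\sim$ for two elements of the same bag. The comb $\mathcal B_T(Z)$ contradicts exactly $d_z$ labels. A \emph{conflict} is a triple whose three labels do not come from an ordered partition. Let $M$ be the set of pairs covered by a maximal family of pair-disjoint conflicts. Then $|M|\leqslant3d_z$, and every conflict contains a pair of $M$.

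We order a set $U\subseteq V\setminus Z$ recursively. Choose a pivot $p\in U$, make a bag of $p$ and the elements $x\sim p$, and recurse on $\{x\in U:x<p\}$ and $\{x\in U:p<x\}$, which are placed before and after this bag. A pair of $U$ is \emph{settled} at this step if it is passed to neither recursive call. A pair $\{x,y\}$ is settled contrary to its label exactly when $\{p,x,y\}$ is a conflict. Let $s(p)$ be the number of such pairs, and $s_M(p)$ the number of those in $M$. If $U$ contains $\Delta$ conflicts, then $\sum_ps(p)=3\Delta$ and $\sum_ps_M(p)\geqslant\Delta$. We can therefore choose $p$ with $s(p)\leqslant3s_M(p)$. Every pair is settled once, so the result contradicts at most $3|M|\leqslant9d_z$ labels.

Adding $Z$ as the first bag gives $\mathcal B(Z,z)$. It differs from $\mathcal B_T(Z)$ on at most $10d_z$ pairs, which proves the bound on $\mu$. The two combs treat a triple in the same way if it contains none of these pairs. Since $T$ violates $f(V)-f(Z)$ triplets not inside $Z$, the bound on $e$ follows.
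\end{proof}

\begin{lemma}\label{lem:anchor}
For some $z\in V$, the comb $\mathcal B(\{z\},z)$ has $e\leqslant91f(V)$ and $\mu\geqslant2n^2/9-90f(V)/n$.
\end{lemma}
\begin{proof}
An optimal tree $T$ has a cluster $A$ with $n/3\leqslant|A|\leqslant2n/3$. Some $z\in A$ lies in at most $3f(V)/|A|\leqslant9f(V)/n$ violated triplets. For this leaf, $\mu_T\geqslant|A|(n-|A|)\geqslant2n^2/9$. We conclude with Lemma~\ref{lem:pivot}.
\end{proof}

\begin{lemma}[Decomposition]\label{lem:dec}
Let $c_0=24000$. In polynomial time, a system $R$ can be reduced with a non-negative offset to a sum of pieces whose sizes $n_i\geqslant2$ and widths $m_i$ satisfy $\sum_in_im_i\leqslant c_0\,\rti(R)$.
\end{lemma}
\begin{proof}
We show that we can always apply either Rule~\ref{rule:split}, or Rule~\ref{rule:core} with a set $Z$ such that
\begin{equation}\label{eq:charge}
n\,|V\setminus Z|\leqslant c_0\big(f(V)-f(Z)\big).
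\end{equation}
We then recurse on $R[A]$ and $R[B]$, or on $R[Z]$, and discard systems with at most one leaf. The sets on which we recurse form a laminar family, so there are $O(n)$ calls. The bound follows by induction, as $f(A)+f(B)\leqslant f(V)$.

Compute $\mathcal B(\{z\},z)$ for every $z\in V$. Suppose first that none of these combs has a free level $j$ with $|S_j|\geqslant n/4$. The levels with $|S_j|<n/4$ contain at most $n^2/32$ pairs in total. By Lemmas~\ref{lem:free} and~\ref{lem:anchor},
\[
2n^2/9-90f(V)/n\leqslant n^2/32+12\cdot91f(V).
\]
Hence $n^2\leqslant6000f(V)$, and $Z=\emptyset$ satisfies~\eqref{eq:charge}.

Otherwise take such a level $j$, and let $Z$ be the larger of $S_{j-1}$ and $B_j$. Then $Z$ is safe and $n/8\leqslant|Z|<n$. Compute $\mathcal B(Z,z)$ for every $z\in Z$, and suppose that one of these combs has a free level $j$. If $S_j=V$, then Rule~\ref{rule:split} applies to $S_{j-1}$ and $B_j$. If not, we replace $Z$ by the strictly larger safe set $S_j$ and repeat.

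We may thus assume that no comb $\mathcal B(Z,z)$ has a free level. Let $\kappa=f(V)-f(Z)$ and fix an optimal tree. Some $z\in Z$ has $d_z\leqslant\kappa/|Z|\leqslant8\kappa/n$, so its comb has $e\leqslant81\kappa$. Therefore
\[
n|V\setminus Z|/8\leqslant|Z||V\setminus Z|\leqslant\mu\leqslant12\cdot81\kappa,
\]
that is, $n|V\setminus Z|\leqslant7776\kappa$. If $|Z|\geqslant2|V\setminus Z|$, we apply Rule~\ref{rule:core} to $Z$. Otherwise $|V\setminus Z|>n/3$, so $n^2\leqslant23328f(V)$ and the empty set satisfies~\eqref{eq:charge}.
\end{proof}

\begin{theorem}\label{thm:proper}
The \RTI{} problem admits a proper lifting kernel with $O(k/\log k)$ leaves.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:dec}, and reject if $\sum_in_im_i>c_0k$. If $k\leqslant1$ the sum of the pieces has bounded size, so let $k\geqslant2$. The contraction of a piece of width $m$ has at most $m+1$ leaves. It is solved in $3^{m}|V|^{O(1)}$ time by trying every root split of every subset~\cite{Wu04}. We solve all pieces of width at most $\log k$ and add their optima to the offset. The other pieces have at most $c_0k/\log k$ leaves in total, and we combine them with $\oplus$. The total offset is non-negative, so the kernel is proper.
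\end{proof}

\section{A kernel with $k/\log^{3-o(1)}k$ leaves}
\label{sec:main}

Pieces of width larger than $\log^3k$ have $O(k/\log^3k)$ leaves in total and can be kept as they are. The others go through two intermediate problems.

A \emph{valued constraint satisfaction problem} (CSP) has variables over a finite domain, an integer table for each variable, and an integer table for each pair of variables. The cost of an assignment is the sum of the selected entries.

A function of the linear orders of a set $U$ is \emph{pairwise} if it can be written as $a+\sum_{u\neq v}a_{uv}\ind{u<v}$ with integer coefficients. An \emph{ordering instance} asks to minimize such a function. We assume that $a=0$, since $a$ can be moved to the offset. The \emph{height} of a CSP or of an ordering instance is the largest absolute value of an entry or of a coefficient.

\begin{observation}\label{obs:penalty}
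Let $\Phi_1,\dots,\Phi_h$ be integer-valued functions with $|\Phi_i|\leqslant B$, such that each $\Phi_i$ is non-negative wherever $\Phi_{i+1},\dots,\Phi_h$ all vanish. Then their \emph{penalty} $\Psi=\sum_i(2B+1)^{i-1}\Phi_i$ is $0$ where they all vanish, and at least $1$ elsewhere. If $|\Phi_0|\leqslant B_0$, then $\Phi_0+2B_0\Psi$ equals $\Phi_0$ in the first case and is at least $B_0$ in the second.
\end{observation}

Indeed, the last non-zero term of $\Psi$ is positive and dominates the earlier ones. We also need a rough estimate of the optimum of a piece.

\begin{lemma}\label{lem:apx}
For a system $R$ with $n\geqslant2$ leaves, a tree of cost $O(\log n)\cdot\rti(R)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Consider the combs $\mathcal B(\{z\},z)$ whose bags have size at most $9n/10$, together with an arbitrary comb with two bags of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Take the one that minimizes $e$, recurse on its bags, and join the resulting trees in order.

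We claim that $e\leqslant1000f(V)$. This is clear if $f(V)\geqslant n^3/1000$. Otherwise the comb of Lemma~\ref{lem:anchor} has $\mu>n^2/10$, so its bags have size at most $9n/10$ and it is a candidate. The recursion has depth $O(\log n)$. The sets handled at a given depth are disjoint, so their values of $f$ sum to at most $f(V)$.
\end{proof}

\subsection{From a piece to a CSP with few variables}

Fix a piece $P$ of size $n$, with contraction $(X,\omega)$ and $N=|X|\geqslant2$. Fix an integer $w\geqslant1$, and an integer $K\leqslant N^3$ such that the optimal trees of $(X,\omega)$ violate at most $K$ triplets of the unweighted system $P[X]$.

The \emph{gain} of a tree is the total weight of the triplets that it displays. So its cost is $\omega_0$ minus its gain, where $\omega_0\leqslant nN^3$ is the sum of all weights. The gain is the sum, over the internal vertices with children $A_1$ and $A_2$, of the weight $\omega(A_1,A_2)$ of all triplets $aa'|b$ with $a,a'$ in one child and $b$ in the other.

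The \emph{base sets} are $\emptyset$, $X$, and, for distinct $a,b\in X$, the sets
\[
\Gamma(a,b)=\{a\}\cup\{y: ay|b\text{ is a triplet of }P[X]\}.
\]
For $A\subseteq X$, let $\delta(A)$ be the minimum of $|A\triangle\Gamma|$ over the base sets $\Gamma$. Then $\delta(A)\leqslant|A|$, $\delta(X)=0$ and $|\delta(A)-\delta(A')|\leqslant|A\triangle A'|$. The set $A$ is \emph{light} if $\delta(A)\leqslant2w$, and \emph{heavy} otherwise. There are $N^{O(w)}$ light sets.

\begin{lemma}\label{lem:energy}
The clusters $A\neq X$ of an optimal tree satisfy $\sum_A|\sib(A)|\,\delta(A)^2\leqslant6K$.
\end{lemma}
\begin{proof}
Let $a\in A$ and $b\in\sib(A)$. For each $y\in A\triangle\Gamma(a,b)$, the triplet of $P[X]$ over $\{a,b,y\}$ is violated. So at least $\delta(A)$ violated triplets contain $a$ and $b$. Each ordered pair $(a,b)$ arises from exactly one cluster $A$, hence $\sum_A|A||\sib(A)|\delta(A)\leqslant6K$. Now use $\delta(A)\leqslant|A|$.
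\end{proof}

A \emph{context} over $Y\subseteq X$ is a tree over $Y$ and one extra leaf, the \emph{hole}. It is \emph{trivial} if $Y=\emptyset$. A \emph{derivation} builds a tree by steps of two kinds. A \emph{join step} joins the outputs of two earlier steps. A \emph{plug step} takes a context, and either replaces its hole by the output of an earlier step or deletes its hole. Every output except the last is used exactly once. The \emph{length} of a derivation is the sum over its steps of $(1+\delta(A)/w)^2$, where $A$ is the leaf set of the output.

\begin{lemma}\label{lem:derivation}
In time $N^{O(w)}n^{O(1)}$ one can compute a family $\mathcal C$ of $N^{O(w)}$ contexts, including the trivial one, such that some optimal tree has a derivation of length $O(1+K/w^3)$ using only contexts of $\mathcal C$.
\end{lemma}
\begin{proof}
The family $\mathcal C$ contains all contexts over sets of size less than $w$. It also contains at most one context for each pair $A'\subsetneq A$ of light sets, defined as follows. In a context over $A\setminus A'$, associate with each vertex the set of leaves below it, where the hole stands for $A'$. Among the contexts for which all these sets are light, we keep one that maximizes the sum of $\omega(A_1,A_2)$ over the internal vertices. It is found by dynamic programming over the partitions of $A$ into two non-empty light sets, one of which contains $A'$. For $A'=\emptyset$ this computes a tree, to which we join the hole.

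Let $T$ be an optimal tree. The \emph{run} of a heavy cluster $A$ consists of the clusters $B\supseteq A$ with $|B\setminus A|<w$. It is a path of $T$ with \emph{bottom} $A$, and its largest member is its \emph{top}. Every member $B$ has $\delta(B)>\delta(A)-w>\delta(A)/2$, and in particular $B\neq X$. Scan the heavy clusters by increasing size, and \emph{select} a cluster if it is not in the run of a cluster selected before. From now on, a run means the run of a selected cluster. Every heavy cluster lies in a run.

\begin{claim}\label{cl:runs}
The runs are pairwise disjoint, and the selected clusters satisfy $\sum_A(\delta(A)/w)^2\leqslant24K/w^3$.
\end{claim}
\begin{proofclaim}
Suppose that $A$ is selected before $A'$ and that $B$ lies in both runs. If $A\subset A'$, then $A'\subseteq B$ lies in the run of $A$, which is impossible. Otherwise $A$ and $A'$ are disjoint and $|B\setminus A|\geqslant|A'|\geqslant\delta(A')>2w$, which is also impossible.

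The parent of the top of the run of $A$ is not in this run. So the siblings of the members of the run have at least $w$ leaves in total. The run thus contributes at least $w\delta(A)^2/4$ to the sum of Lemma~\ref{lem:energy}.
\end{proofclaim}

In particular there are $O(K/w^3)$ runs. Let $\mathcal J_0$ consist of the bottoms of the runs and the parents of their tops. Let $\mathcal J$ consist of $\mathcal J_0$ and of the clusters both of whose children contain a member of $\mathcal J_0$. Then $|\mathcal J|\leqslant2|\mathcal J_0|$, and $\mathcal J$ is closed under least common ancestors. We \emph{mark} $X$, the members of $\mathcal J$, and their children.

\begin{claim}\label{cl:marked}
In a run, only the bottom and the top can be marked.
\end{claim}
\begin{proofclaim}
It suffices to show that a member $B$ other than the bottom is not in $\mathcal J$. One child of $B$ lies in the same run. As runs are disjoint, $B$ is not a bottom and this child is not a top. The other child has fewer than $w$ leaves. Members of runs and of $\mathcal J_0$ have more than $2w$ leaves, so this child is not a top and contains no member of $\mathcal J_0$.
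\end{proofclaim}

The top $B$ of the run of $A$ has $\delta(B)\leqslant\delta(A)+w$. By the two claims, the sum of $(1+\delta(B)/w)^2$ over the marked clusters $B$ is $O(1+K/w^3)$.

We derive $T$ with one step for each marked cluster $A$. If $A\in\mathcal J$, the step joins the two children of $A$. Otherwise $A$ contains at most one maximal member $A'$ of $\mathcal J$, and we set $A'=\emptyset$ if there is none. The step plugs $T_{|A'}$ into a context $C$ over $A\setminus A'$, or deletes the hole if $A'=\emptyset$.

If all the sets associated with the vertices of $C$ are light, we replace $C$ by the context kept for $(A,A')$. This does not decrease the gain and does not change the leaf set of any output. Otherwise there is a heavy cluster $B\subseteq A$ that is not a proper subset of $A'$. Consider the run containing $B$. Its bottom is a member of $\mathcal J$ inside $A$, so it is contained in $A'$. The parent of its top is a member of $\mathcal J$ that strictly contains $B$, so it is not contained in $A'$, and hence not in $A$. Therefore the top contains $A$. It follows that $|A\setminus A'|<w$, and $C\in\mathcal C$.
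\end{proof}

\begin{lemma}\label{lem:csp}
In time $N^{O(w)}n^{O(1)}$, the piece $P$ reduces to a CSP with $O(1+K/w^3)$ variables, domain size $N^{O(w)}$ and height at most $nN^{O(w)}$.
\end{lemma}
\begin{proof}
We describe a derivation by an integer vector, express its cost by a quadratic polynomial, and write the vector as a sum of few vectors from a small list.

Let the integer $J=O(1+K/w^3)$ be the bound on the length in Lemma~\ref{lem:derivation}, so that $J=O(N^3)$. After adding trivial plug steps at the end, the derivation has exactly $J$ steps and length at most $2J$. Its steps form a tree, which we number by $[J]$ in in-order. The steps leading to any given output then form an interval.

A \emph{label} is a triple $s=(I,p,C)$, where $I\subseteq[J]$ is an interval, $p\in I$ and $C\in\mathcal C$. Its \emph{parts} $I_1$ and $I_2$ consist of the elements of $I$ before and after $p$. We require $C$ to be trivial if both parts are non-empty. Fix a linear order on $X$. Our vectors have a coordinate $a_s$ for each label $s$, and a coordinate $y_{s,i,uv}$ for each label $s$, each $i\in\{1,2\}$ and all $u<v$ in $X$. For $H\subseteq[J]$ and $u\in X$, let $x_H(u)$ be the sum of the $a_s$ over the labels such that $p\in H$ and $u$ is a leaf of $C$. A vector is \emph{feasible} if all its coordinates are $0$ or $1$ and the following conditions hold.
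\begin{enumerate}[(i)]
\item For every non-empty interval $H$, the sum of the $a_s$ over the labels with $I=H$ equals $\ind{H=[J]}$ plus the sum of the $a_s$ over the labels having $H$ as a part.
\item For every $u\in X$, $x_{[J]}(u)=1$.
\item Every coordinate $y_{s,i,uv}$ is at most each of $a_s$, $x_{I_i}(u)$ and $x_{I_i}(v)$.
\end{enumerate}
Consider a feasible vector. By (i) and downward induction on $|H|$, the labels with $a_s=1$ form a binary search tree on $[J]$. By (ii), the leaf sets of their contexts partition $X$. So these labels describe a derivation of a tree over $X$, where empty outputs are ignored.

Let $\alpha_s$ be the gain of $C$ with its hole deleted. If $u$ is not a leaf of $C$, let $\alpha_{s,u}$ be the additional gain obtained by putting $u$ in the hole. Otherwise let $\alpha_{s,u}=0$. Define the quadratic polynomial
\[
G=\sum_sa_s\Big(\alpha_s+\sum_u\alpha_{s,u}\,x_{I\setminus\{p\}}(u)\Big)+\sum_{s,i}\ \sum_{u<v}\ \sum_{c\neq u,v}\omega(uv|c)\,y_{s,i,uv}\,x_{I\setminus I_i}(c).
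\]
Assign each triple to the lowest step whose output contains it. If two of its leaves come from the same input of this step, it is counted by the second sum, provided that the corresponding $y$-coordinate is $1$. Otherwise it is counted by the first sum. Hence $G$ is at most the gain of the tree, with equality if $y_{s,i,uv}=a_sx_{I_i}(u)x_{I_i}(v)$ for all $s,i,u,v$.

Let $\mathcal G$ consist of the indicator functions of the base sets, and of the functions $X\to\{0,1,-1\}$ with support of size at most $w$. The \emph{atoms} are the zero vector, the unit vectors of the coordinates $a_s$, and, for all $s,i$ and $g,g'\in\mathcal G$, the vector with $y_{s,i,uv}=g(u)g'(v)$ for $u<v$ and all other coordinates zero. There are $N^{O(w)}$ atoms. The indicator function of a set $A$ is a sum of at most $2+\delta(A)/w$ members of $\mathcal G$. So the $y$-coordinates of an input with leaf set $A$ are produced by at most $(2+\delta(A)/w)^2$ atoms. Our derivation of an optimal tree therefore gives a sum of $q=9J$ atoms that is feasible and for which $G$ is the maximum gain.

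Let $\Phi_2$ be the sum of $\xi(\xi-1)$ over all coordinates $\xi$, plus the squared differences between the two sides of the equations (i) and (ii). Let
\[
\Phi_1=\sum_{s,i}\sum_{u<v}y_{s,i,uv}\big(3-a_s-x_{I_i}(u)-x_{I_i}(v)\big)\qquad\text{and}\qquad\Phi_0=\omega_0-G.
\]
On integer vectors, $\Phi_2\geqslant0$, and $\Phi_1\geqslant0$ whenever $\Phi_2=0$. Both vanish exactly on the feasible vectors. Apply Observation~\ref{obs:penalty} on the sums of $q$ atoms, with $B=N^{O(w)}$ and $\omega_0\leqslant B_0=nN^{O(w)}$. This gives a quadratic polynomial $Q$.

The CSP has $q$ variables $v_1,\dots,v_q$ ranging over the atoms, and its cost is $Q(v_1+\dots+v_q)$. As $Q$ is quadratic, this cost expands into tables on one or two variables, of height at most $nN^{O(w)}$. A feasible sum gives a tree of cost at most $Q$. For any other sum, $Q\geqslant\omega_0$, so an arbitrary tree will do. Finally, $Q$ attains the optimal cost, as shown above.
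\end{proof}

\subsection{From many CSPs to one ordering instance}

Representing each value of each variable by its own element would be too expensive. We let the same elements compete for variables of different CSPs, which brings the number of elements down to $O(1)$ per variable.

\begin{lemma}\label{lem:order}
Let $D$ be an odd prime and $L=D^4(D-1)/2$. A sum of $L$ CSPs, each with $D$ variables, domain $\mathbb Z_D$ and height at most $H$, reduces to an ordering instance with $O(D^6)=O(LD)$ elements and height at most $HD^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\ell=D(D-1)/2$, and index the CSPs by the \emph{points} $(x,y)\in[\ell]\times\mathbb Z_{D^3}$. For $j\in[D]$ and $c\in\mathbb Z_{D^3}$, the set $\{(x,jx+c):x\in[\ell]\}$ is a \emph{route} of \emph{slope} $j$. The routes of a given slope partition the points. Two routes of different slopes share at most one point, because $|(j-j')(x-x')|<D^3$.

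Each route has its own $D^2$ \emph{agents}, indexed by $(u,v)\in\mathbb Z_D^2$. There are $D^6$ agents in total. A \emph{placement} sends each agent either to a point of its route or to a private \emph{home}. At the point $(x,y)$, the agent $(u,v)$ of a route of slope $j$ gives the value $u+xv\bmod D$ to the $j$-th variable. A placement is \emph{perfect} if every route has exactly one of its agents at each of its points. A perfect placement defines an assignment of all the CSPs.

\begin{claim}
Every assignment is defined by a perfect placement.
\end{claim}
\begin{proofclaim}
We apply Hall's theorem to each route. At a point $(x,y)$, the agents giving the required value form an affine line of $\mathbb Z_D^2$. Lines with different residues $x\bmod D$ share exactly one agent. A set of points of the route with $h\leqslant D$ distinct residues has size at most $h(D-1)/2$. Its lines cover at least $hD-\binom h2\geqslant h(D+1)/2$ agents.
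\end{proofclaim}

Number the points and the homes from $0$ to $S-1$, where $S=L+D^6$. The elements of the ordering instance are \emph{markers} $g_1,\dots,g_{2S-1}$, and two elements $\alpha^-,\alpha^+$ for each agent $\alpha$. The \emph{gap} of such an element $\xi$ is the number of markers before it. When the markers are in increasing order, every integer function $\varphi$ of this gap is given by the pairwise function
\[
\varphi(0)+\sum_i\big(\varphi(i)-\varphi(i-1)\big)\ind{g_i<\xi}.
\]
We always use this expression for functions of a gap. Define three pairwise functions.
\begin{itemize}
\item $\Phi_4$ counts the indices $i$ with $g_{i+1}<g_i$ and the agents with $\alpha^+<\alpha^-$.
\item $\Phi_3$ counts the elements $\alpha^-$ whose gap is not of the form $2s$, and the elements $\alpha^+$ whose gap is not of the form $2s+1$, where $s$ ranges over the places allowed for $\alpha$.
\item $\Phi_2=\sum_\alpha\big(\mathrm{gap}(\alpha^+)-\mathrm{gap}(\alpha^-)-1\big)$.
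\end{itemize}
Each is non-negative when those listed before it vanish. When all three vanish, the two elements of each agent have gaps $2s$ and $2s+1$ for an allowed place $s$. The order then describes a placement, and every placement is described in this way. In such an order, the pairwise function
\[
m(\alpha,\beta)=\ind{\alpha^-<\beta^+}+\ind{\beta^-<\alpha^+}-1
\]
equals $1$ if the distinct agents $\alpha$ and $\beta$ are at the same place, and $0$ otherwise.

For a route having $n_\tau$ of its agents at the point $\tau$, we have
\[
\sum_\tau(n_\tau-1)^2=\ell-\sum_\alpha\ind{\alpha\text{ is not at home}}+2\sum_{\{\alpha,\beta\}}m(\alpha,\beta),
\]
where the sums range over its points and its agents. Let $\Phi_1$ be the sum of the right-hand sides over all routes. On placements it is non-negative, and it vanishes exactly on the perfect ones.

Finally we define $\Phi_0$. Each agent contributes the entry of the one-variable table that it selects, or $0$ at home. This is a function of the gap of $\alpha^-$. Two agents $\alpha,\beta$ whose routes have different slopes and share a point $\tau$ contribute $m(\alpha,\beta)$ times the entry of the two-variable table that they would select at $\tau$. They cannot meet anywhere else. So on a perfect placement, $\Phi_0$ is the cost of the assignment.

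The coefficients and values of $\Phi_1,\dots,\Phi_4$ are bounded by $D^{O(1)}$, and those of $\Phi_0$ by $HD^{O(1)}$. Observation~\ref{obs:penalty} gives the ordering instance. An order that does not describe a perfect placement costs at least as much as every assignment, so it can be mapped to an arbitrary one.
\end{proof}

\subsection{Back to rooted triplets and kernel size}

We now realize all the ordering instances above one common core. The integers $r_i$ below serve to reduce very large coefficients.

\begin{lemma}\label{lem:back}
Let $O_1,\dots,O_p$ be ordering instances, where $O_i$ has $u_i\geqslant1$ elements and height $H_i$. Let $r_1,\dots,r_p$ be positive integers, and set
\[
n=\sum_i3r_iu_i,\qquad b=\max_i3r_iu_i,\qquad H=\max_iH_i/r_i^2.
\]
Then the sum of the $O_i$ reduces to a system with $O(n+H+b^5)$ leaves.
\end{lemma}
\begin{proof}
Replace each element of $O_i$ by $3r_i$ \emph{copies}, numbered from $1$ to $3r_i$. These copies form the \emph{block} $X_i$. Let $X=\bigcup_iX_i$, so that $|X|=n$. An order of a block is \emph{tidy} if the copies of each element are consecutive and increasing. Tidy orders of $X_i$ correspond to solutions of $O_i$.

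Distribute each coefficient $a_{uv}$ of $O_i$ as evenly as possible, in integers, among the $9r_i^2$ ordered pairs formed by a copy of $u$ and a copy of $v$. This gives a pairwise function $E_i$ on $X_i$ that equals the cost in $O_i$ on tidy orders.

In an order of $X_i$, the position $\sum_{y\in X_i}\ind{y<x}$ of a copy $x$ is a pairwise function. Let $\Phi_2$ count the copies that come before the previous copy of the same element. Let $\Phi_1$ be the sum, over the elements, of the position of copy $3r_i$ minus the position of copy $1$ minus $(3r_i-1)$. Their penalty $\Psi_i$ (Observation~\ref{obs:penalty}) has coefficients $O(b^2)$. It is $0$ on tidy orders and at least $1$ on the others.

In an order of $X$, an \emph{inversion} is a pair $x<y$ where $x$ belongs to a later block than $y$. Define the pairwise function
\[
E=n\cdot(\text{number of inversions})+\sum_i\big(E_i+(b^3+b^2)\Psi_i\big),
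\]
and let $c_{xy}$ be its coefficients. Choose an integer $W=O(n+H+b^5)$ such that $W\geqslant2n$ and $W\geqslant4|c_{xy}|$ for all $x,y$.

The system is a piece over $X\cup Z$ with a core $Z$ of size $2W$. For a pair $\{x,y\}\subseteq X$, let $s_{xy}$ and $s_{yx}$ be the integers such that
\[
s_{xy}-s_{yx}=c_{yx}-c_{xy}\qquad\text{and}\qquad s_{xy}+s_{yx}\in\{2W-1,2W\}.
\]
Both are at least $3W/4-1/2\geqslant n+1$. We use the triplet $zx|y$ for $s_{xy}$ leaves $z\in Z$, the triplet $zy|x$ for $s_{yx}$ other leaves, and $xy|z$ for the remaining leaf, if any. The triplet over a triple of $X$ is given by the first applicable case below.
\begin{enumerate}[(a)]
\item If the triple meets several blocks, it chooses a leaf of the earliest one.
\item If it contains several copies of one element, it chooses the one with the smallest number.
\item Otherwise it consists of copies of three elements $v_0,v_1,v_2$, listed according to a fixed order of the elements. It chooses the copy of $v_j$, where $j$ is the sum of the three numbers modulo $3$.
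\end{enumerate}

The \emph{caterpillar} of an order of $X$ is obtained from the tree of cost $0$ over $Z$ by joining the leaves of $X$ one at a time. In each triple of $X$ it chooses the last leaf. Its cost is a constant, plus $E$, plus the number of violated triplets inside $X$. Suppose that the order has no inversion and is tidy on every block. Then all triplets of types (a) and (b) are violated, and exactly two thirds of those of type (c). So the cost is a constant plus the sum of the costs in the $O_i$. It remains to turn an arbitrary tree into such a caterpillar without increasing its cost.

By Lemma~\ref{lem:core}, we may assume that $Z$ is a cluster and carries the tree of cost $0$. List the clusters hanging off the path from $Z$ to the root, order each of them arbitrarily, and take the caterpillar. A triple is affected only if it contains two leaves $x,y$ of the same hanging cluster. For such a pair, the number of displayed triplets over the triples $\{z,x,y\}$ rises from at most $1$ to at least $n+1$. At most $n$ triples of $X$ contain the pair. So the cost does not increase.

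Next, sort the order by blocks, keeping the order inside each block. Each inversion that is removed saves $n$ and affects at most $n$ triples of $X$. From now on, all triplets of type (a) are violated.

Finally, suppose that the order of $X_i$ is not tidy. Choose one copy of each element uniformly and independently. The induced solution of $O_i$ has expected cost at most $E_i+b^2$, since every distributed coefficient is within $1$ of $a_{uv}/(9r_i^2)$. We find a solution of at most this cost by the method of conditional expectations, and use the corresponding tidy order. Then $E_i$ grows by at most $b^2$, at most $b^3$ triplets inside $X_i$ become violated, and $\Psi_i$ drops by at least $1$. Again the cost does not increase.
\end{proof}

\begin{theorem}\label{thm:main}
The \RTI{} problem admits a lifting kernel with $O\big(k(\log\log k)^4/\log^3k\big)$ leaves and parameter $O(k^3)$.
\end{theorem}
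\begin{proof}
By Theorem~\ref{thm:proper} we may assume that $k$ exceeds any given constant. Fix an absolute integer constant $\gamma\geqslant6$ such that Lemma~\ref{lem:order} produces at most $D^\gamma$ elements and height at most $HD^{\gamma-1}$. Let $D$ be a prime between $k^{1/(40\gamma)}$ and $2k^{1/(40\gamma)}$, so that $D^{10\gamma}=O(k^{1/4})$. Set
\[
w=\lfloor\varepsilon\log k/\log\log k\rfloor,
\]
where the constant $\varepsilon>0$ is small enough that the bounds $N^{O(w)}$ of Lemma~\ref{lem:csp} are at most $D$ whenever $N\leqslant\log^3k+1$.

Apply Lemma~\ref{lem:dec}, and reject if $\sum_in_im_i>c_0k$. The pieces of width larger than $\log^3k$ have $O(k/\log^3k)$ leaves in total, and we keep them. Every other piece $P_i$ has a contraction with $N_i\leqslant\log^3k+1$ leaves. Let $K_i$ be the minimum of $N_i^3$ and of the cost of the tree that Lemma~\ref{lem:apx} computes for $P_i$. This is a valid value of $K$ in Lemma~\ref{lem:csp}, since every triplet of $P_i[X]$ has weight at least $1$.

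If $n_i\geqslant N_i^3$, then $K_i\leqslant n_i$. Otherwise $\log n_i=O(\log\log k)$, and $K_i=O(\log\log k)\cdot\rti(P_i)$. In a positive instance $\sum_i\rti(P_i)\leqslant k$, hence
\[
\sum_iK_i=O(k\log\log k).
\]
We reject if this bound fails.

Apply Lemma~\ref{lem:csp} to these pieces, and make every domain equal to $\mathbb Z_D$ by repeating values. The CSP of $P_i$ has height at most $n_iD$. If $K_i\leqslant w^3$, it has $O(1)$ variables, so we solve it by exhaustive search and add its optimum to the offset. Every remaining CSP has $O(K_i/w^3)$ variables, which is at most $D/2$. Their total number of variables is
\[
q=O\Big(\frac{k\log\log k}{w^3}\Big)=O\Big(\frac{k(\log\log k)^4}{\log^3k}\Big).
\]

Call a piece \emph{small} if $n_i\leqslant\sqrt k$, and \emph{large} otherwise. We treat the two kinds separately. We merge the CSPs greedily into CSPs with at most $D$ variables, all but one of which have at least $D/2$ variables. We group these into batches of $L=D^4(D-1)/2$ CSPs, padding with variables and CSPs whose tables are zero. Then we apply Lemma~\ref{lem:order} to each batch.
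\begin{itemize}
\item The small pieces give ordering instances with $O(q+D^6)$ elements in total, and with height at most $\sqrt kD^\gamma=O(k^{3/4})$. For these instances we take $r_i=1$.
\item There are at most $c_0\sqrt k$ large pieces. They give $O(\sqrt k)$ ordering instances of height at most $c_0kD^\gamma$. For these instances we take $r_i=D^\gamma$.
\end{itemize}
Apply Lemma~\ref{lem:back} to all the ordering instances at once. In its notation,
\[
n=O(q+\sqrt kD^{2\gamma})=O(q+k^{3/4}),\qquad H=O(k^{3/4}+k/D),\qquad b^5=O(D^{10\gamma})=O(k^{1/4}).
\]
We combine the resulting system with the kept pieces using $\oplus$. This gives a system $R'$ with the announced number of leaves, and $R$ reduces to $R'$ in polynomial time with some offset $\beta$. The new parameter is the minimum of $k-\beta$ and of the number of triplets of $R'$.
\end{proof}

\section{Lower bounds for lifting kernels}
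\label{sec:lower}

A tree over few leaves has a short description. A small lifting kernel therefore solves many independent instances with few guessed bits, and we show that this has unlikely consequences.

The \emph{non-uniform nondeterministic Exponential Time Hypothesis} states that, for some $\varepsilon>0$, the unsatisfiable $3$-CNF formulas with $n$ variables are not recognized by nondeterministic circuits of size $O(2^{\varepsilon n})$. It is an exponential form of $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$. See~\cite{CGI16} for hypotheses of this kind.

\subsection{A linear reduction from \textsc{Max-Cut}}

We view \textsc{Max-Cut} as the problem of minimizing the number of uncut edges of a simple graph.

\begin{lemma}\label{lem:cut}
An instance of \textsc{Max-Cut} with $s$ vertices reduces to a system with $25s$ leaves.
\end{lemma}
\begin{proof}
Let the graph be $([s],E)$. For $i<j$ set $c_{ij}=s-j+\ind{ij\in E}\leqslant s$. The leaves are $x_1,\dots,x_s$, a set $A$ of size $6s$ and a set $B$ of size $18s$. The triplets are as follows.
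\begin{itemize}
\item Inside $A$ and inside $B$, they come from two fixed trees. A triple with exactly two leaves in $A$, or exactly two in $B$, chooses its third leaf.
\item For $a\in A$ and $b\in B$, we use $ax_i|b$ if $b$ lies in a fixed half of $B$, and $bx_i|a$ otherwise.
\item For $i<j$, we use $ax_j|x_i$ for $c_{ij}$ leaves $a\in A$, and $ax_i|x_j$ for the others. We do the same for $6s$ leaves of $B$. The other $12s$ leaves of $B$ use the three possible triplets equally often.
\item For $i<j<l$, we use $x_ix_j|x_l$.
\end{itemize}
Leaves of $A$ differ only on pairs $\{x_i,x_j\}$, and only $7s$ leaves lie outside $B$. Applying Lemma~\ref{lem:core} twice, we may assume that $A$ and $B$ are clusters, and that they carry their fixed trees. Contract them to leaves $a$ and $b$. Writing $\ind t$ for the indicator that $t$ is displayed, the number of displayed triplets is a constant plus
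\[
54s^2\sum_i\big(\ind{ax_i|b}+\ind{bx_i|a}\big)+\sum_{i<j}\sum_{d\in\{a,b\}}\big((6s-c_{ij})\ind{dx_i|x_j}+c_{ij}\ind{dx_j|x_i}\big)+\sum_{i<j<l}\ind{x_ix_j|x_l}.
\]

The \emph{standard tree} of a cut is built by joining the leaves of one side to $a$ one at a time in increasing order, doing the same with the other side and $b$, and joining the two results. In it, the first sum does not depend on the cut. A pair $i<j$ on opposite sides contributes $6s$ to the second sum, and no triplet $x_ix_j|x_l$ is displayed. A pair on the same side contributes $6s-c_{ij}$ to the second sum and $s-j$ to the third, hence $6s-\ind{ij\in E}$ in total. So the cost of a standard tree is a constant plus the number of uncut edges.

Now take any tree. Say that $x_i$ is on side $a$ if $ax_i|b$ is displayed, on side $b$ if $bx_i|a$ is displayed, and \emph{outside} otherwise. A pair $i<j$ on the same side $d$ is \emph{disordered} if $dx_i|x_j$ is violated. Put the outside leaves on side $a$ and pass to the standard tree. Only the terms involving an outside leaf or a disordered pair change. Each outside leaf gains $54s^2$ in the first sum and loses at most $13s^2$ in the other two. Each disordered pair gains at least $4s$ in the second sum and loses at most $s$ in the third. So the cost does not increase.
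\end{proof}

\subsection{Guessing solutions and kernel size}

The next lemma is a simple form of Drucker's nondeterministic direct product reduction~\cite{Dru13}. We include a proof.

\begin{lemma}\label{lem:drucker}
Let $Y\subseteq\{0,1\}^n$. Suppose that a circuit of size $S$ takes $x_1,\dots,x_t\in\{0,1\}^n$ and $\rho\in\{0,1\}^{t-1}$, and that for all $x_1,\dots,x_t$ some $\rho$ makes it output $(\ind{x_i\in Y})_{i\in[t]}$. Then the complement of $Y$ has a nondeterministic circuit of size $(Snt)^{O(1)}$.
\end{lemma}
\begin{proof}
We may assume that $Y$ and its complement are non-empty. A \emph{test} consists of an index $j$, strings $x_i$ for $i\neq j$, and a vector $b\in\{0,1\}^t$. It accepts $x_j$ if some $\rho$ makes the circuit output $b$. This is a nondeterministic computation.

Let $\nu_0$ be a distribution on the complement of $Y$, and $\nu_1$ a distribution on $Y$. Choose $b$ uniformly. Then draw the $x_i$ independently, from $\nu_1$ for $i\leqslant j$ and from $\nu_{b_i}$ for $i>j$. Let $p_j$ be the probability that some $\rho$ produces $b$. We have $p_0=1$. We also have $p_t\leqslant1/2$, since $b$ is then independent of the $x_i$. So $p_{j-1}-p_j\geqslant1/(2t)$ for some $j$. These two experiments differ only when $b_j=0$. By averaging, some test has an acceptance probability under $\nu_0$ that exceeds the one under $\nu_1$ by at least $1/(2t)$.

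By the minimax theorem, there is a distribution on tests under which every string outside $Y$ is accepted with probability at least $1/(2t)$ more than every string of $Y$. By Hoeffding's inequality, some sample of $O(nt^2)$ tests estimates all $2^n$ acceptance probabilities within $1/(5t)$. A string is then outside $Y$ if and only if the number of sampled tests accepting it reaches a fixed threshold. This can be verified by guessing one string $\rho$ per test.
\end{proof}

\begin{theorem}\label{thm:lower}
Suppose that \RTI{} admits a lifting kernel with at most $g(k)$ leaves.
\begin{enumerate}[(i)]
\item If $g(k)=O(k^{1-\varepsilon})$ for some $\varepsilon>0$, then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
\item If $g(k)=o(k/\log^4k)$, then the non-uniform nondeterministic Exponential Time Hypothesis fails.
\item If $g(k)=o(k/\log^3k)$, then a single randomized polynomial-time algorithm has the following property for every constant $C>0$. Given $t$ graphs with $s=\lceil C\log t\rceil$ vertices, it finds maximum cuts in all of them with probability at least $2^{-o(ts)}$.
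\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $g$ is non-decreasing. Given $t$ graphs with $s$ vertices, apply Lemma~\ref{lem:cut} to each of them and combine the systems with $\oplus$. The result $R$ has $\rti(R)\leqslant k_0=t(25s)^3$. Guess $k\leqslant k_0$, compute the kernel $(R',k')$ of $(R,k)$, and guess a tree for $R'$. If its cost is at most $k'$, lift it to a tree for $R$, and then to $t$ cuts. Otherwise output arbitrary cuts. This takes time polynomial in $ts$ and uses
\[
\lambda=O\big(\log k_0+g(k_0)\log g(k_0)\big)
\]
guessed bits. For $k=\rti(R)$ and a suitable tree, all the cuts are maximum.

For (iii), we have $k_0=O(t\log^3t)$, so $g(k_0)=o(t)$ and $\lambda=o(ts)$. It suffices to guess at random.

For (i) and (ii), let $Y$ be the set of pairs $(G,h)$ such that the $s$-vertex graph $G$ has a cut with at least $h\leqslant s^2$ edges. Whenever $\lambda<t$, Lemma~\ref{lem:drucker} gives a nondeterministic circuit of size $(ts)^{c}$ for the complement of $Y$, where $c$ depends only on the kernel.

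In case (i), take $t=s^{\lceil4/\varepsilon\rceil}$. Then $\lambda<t$ for large $s$. The circuits have polynomial size, and \textsc{Max-Cut} is NP-complete.

In case (ii), fix any $\eta>0$ and take $t=\lceil2^{\eta s}\rceil$. As $\log k_0\geqslant\eta s$, we get $\lambda=o(k_0/\log^3k_0)=o(t)$. So for every $\eta'>0$, the complement of $Y$ has nondeterministic circuits of size $O(2^{\eta's})$. Now fix $\varepsilon>0$. By the Sparsification Lemma~\cite{IPZ01}, a $3$-CNF formula with $n$ variables can be written, in time $2^{\varepsilon n}n^{O(1)}$, as a disjunction of at most $2^{\varepsilon n}$ $3$-CNF formulas with $O_\varepsilon(n)$ clauses each. The standard reduction through \textsc{Not-All-Equal $3$-SAT} to \textsc{Max-Cut} in multigraphs has linear size~\cite[Chapter~9]{Pap94}. Replacing each of the $m$ edges by a path of length three makes the graph simple and adds $2m$ to the maximum cut. Each formula thus becomes an instance with $s=O_\varepsilon(n)$ vertices. For $\eta'$ small enough, we certify that all these instances are negative with a nondeterministic circuit of size $O(2^{3\varepsilon n})$. Since $\varepsilon$ is arbitrary, the hypothesis fails.
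\end{proof}

We regard (iii) only as evidence. Under the Exponential Time Hypothesis, a fixed polynomial in $t$ does not suffice to solve even one graph with $C\log t$ vertices when $C$ is large. The algorithm of (iii) would nevertheless solve $t$ unrelated graphs while guessing only $o(s)$ bits for each.

\section{Conclusion}

We have lowered the number of leaves in a kernel for \RTI{} from $5k$ to $O(k/\log k)$ without increasing the parameter, and to $k/\log^{3-o(1)}k$ when the parameter may grow polynomially. Under the non-uniform nondeterministic Exponential Time Hypothesis, a lifting kernel can improve the latter bound by a factor of at most $\log^{1+o(1)}k$.

Three questions remain open. First, is $\Theta(k/\log^3k)$ the optimal bound for lifting kernels? A proof would have to remove the factor $(\log\log k)^4$ from Theorem~\ref{thm:main}, and to gain a factor $\log k$ in Theorem~\ref{thm:lower}(ii). Second, how small can a proper kernel be? Finally, our lower bounds use the lifting property in an essential way, and we do not know whether a standard hypothesis excludes kernels with $O(k^{1-\varepsilon})$ leaves that preserve only the answer.

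\end{document}
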